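# A short proof of the Bergh–Celikbas–Jorgensen theorem on exact zero-divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R=S/(x)$, where $x$ is an exact zero-divisor. Bergh, Celikbas and Jorgensen computed $\operatorname{Tor}^S(M,N)$ in a range of degrees, assuming that three families of Tor modules over $R$ vanish. Their proof uses a spectral sequence. We prove their theorem by one induction on two short exact sequences, and show that one of the three vanishing hypotheses can be deleted. The same argument gives their theorem on Ext and their inequalities for Betti numbers.

## 1. The theorem

Rings are commutative, and modules need not be finitely generated. Throughout, $S$ is a ring and $x,y\in S$ satisfy
$$\operatorname{ann}_S(x)=(y),\qquad \operatorname{ann}_S(y)=(x).$$
We put $R=S/(x)$ and fix $R$-modules $M$ and $N$. For $R$-modules, $\otimes$ and $\operatorname{Hom}$ are the same over $R$ as over $S$, so we omit the subscript.

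The complex $\cdots\to S\xrightarrow{x}S\xrightarrow{y}S\xrightarrow{x}S$ is a free resolution of $R$ over $S$. Since $xN=0$, it gives
$$
H_q:=\operatorname{Tor}^S_q(R,N)\cong
\begin{cases}
N & q=0,\\
N/yN & q>0\text{ odd},\\
\operatorname{ann}_N(y) & q>0\text{ even}.
\end{cases}
\tag{1}
$$

**Theorem 1.** *Let $n\ge 2$, and suppose that*
$$\operatorname{Tor}^R_p(M,N)=0=\operatorname{Tor}^R_p(M,N/yN)\qquad\text{for }1\le p\le n.$$
*Then*
$$
\operatorname{Tor}^S_i(M,N)\cong
\begin{cases}
M\otimes N & i=0,\\
M\otimes N/yN & 0<i<n,\ i\text{ odd},\\
M\otimes \operatorname{ann}_N(y) & 0<i<n,\ i\text{ even}.
\end{cases}
$$
*In particular, if $yN=0$ and $\operatorname{Tor}^R_p(M,N)=0$ for $1\le p\le n$, then $\operatorname{Tor}^S_i(M,N)\cong M\otimes N$ for $0\le i<n$.*

### Previous results

Bergh, Celikbas and Jorgensen [BCJ, Theorem 2.1 and Corollary 2.2] proved this for Noetherian local $S$, under the additional hypothesis
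$$\operatorname{Tor}^R_p(M,\operatorname{ann}_N(y))=0\qquad\text{for }1\le p\le n.\tag{2}$$
They invoke the change of rings spectral sequence
$$\operatorname{Tor}^R_p(M,H_q)\Longrightarrow\operatorname{Tor}^S_{p+q}(M,N),$$
show that the relevant terms survive to $E^\infty$, and analyze the filtration on the limit. They obtain the analogue for Ext dually [BCJ, Theorem 2.4]. They also prove inequalities for Betti numbers, with the lower bound coming from estimates on the higher differentials [BCJ, Theorem 3.2].

The only other approach I know is due to Şega and Sireeshan [SS]. They use differential graded modules over a Tate resolution, and the mapping cone of an Eisenbud operator, to construct two long exact sequences. From these they recover several results of [BCJ] and obtain new bounds on complexity. Their method requires $yN=0$ and a residue field of characteristic zero.

### What is new

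1. **The proof.** It uses only three basic facts: Tor can be computed by resolving either argument, the tensor product is right exact, and Tor has a long exact sequence. It needs no spectral sequence, filtration, differential graded structure or change of rings theorem.
2. **Fewer hypotheses.** Hypothesis (2) is unnecessary, as is the corresponding hypothesis for Ext. I have not found this observation in the literature. Neither of the two remaining vanishing hypotheses in Theorem 1 can be deleted (Section 5).

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 treat Ext and Betti numbers, so all three theorems displayed in the introduction of [BCJ] are proved here. The separate results of that paper on lifting modules are not considered.

The technique of cutting a complex into short exact sequences is classical. It appears in the proof of the universal coefficient theorem [CE, Chapter VI], and the choice of cokernels of the differentials follows Auslander's four-term exact sequences (see [AB, Chapter 2]). We use neither of those results.

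## 2. Proof of Theorem 1

Call an $R$-module $X$ *$m$-acyclic* if $\operatorname{Tor}^R_p(M,X)=0$ for $1\le p\le m$. For an exact sequence $0\to X'\to X\to X''\to0$ of $R$-modules, the long exact sequence of Tor gives three rules.

- **(a)** If $X'$ and $X''$ are $m$-acyclic, so is $X$.
- **(b)** If $X$ and $X''$ are $m$-acyclic, then $X'$ is $(m-1)$-acyclic.
- **(c)** If $X''$ is $1$-acyclic, the sequence stays exact after tensoring with $M$.

By hypothesis, $N$ and $N/yN$ are $n$-acyclic. Applying (b) to the surjections $N\to N/yN$ and $N\to yN$ shows that $yN$ is $(n-1)$-acyclic and $\operatorname{ann}_N(y)$ is $(n-2)$-acyclic. So by (1), each $H_q$ is $(n-q)$-acyclic.

Let $G$ be a free resolution of $N$ over $S$, and put $C=G/xG$. This is a complex of free $R$-modules with
$$H_q(C)=H_q,\qquad H_q(M\otimes C)=H_q(M\otimes_SG)=\operatorname{Tor}^S_q(M,N).$$
Let $B_q\subseteq C_q$ be the module of boundaries, and put $W_q=C_q/B_q$. For $q\ge1$ there are exact sequences
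$$0\to B_{q-1}\to C_{q-1}\to W_{q-1}\to0,\tag{3}$$
$$0\to H_q\to W_q\xrightarrow{\ \partial\ }B_{q-1}\to0.\tag{4}$$

The module $W_0=H_0$ is $n$-acyclic. If $W_{q-1}$ is $(n-q+1)$-acyclic, then $B_{q-1}$ is $(n-q)$-acyclic by (b) and (3), and hence so is $W_q$ by (a) and (4). By induction, $B_{q-1}$ and $W_q$ are $(n-q)$-acyclic for all $q\ge1$.

The case $i=0$ of the theorem is trivial, so let $0<i<n$. Then $W_{i-1}$ and $B_{i-1}$ are $1$-acyclic. By (c), both (3) and (4) for $q=i$ stay exact after tensoring with $M$. Splicing them gives the exact sequence
$$0\to M\otimes H_i\to M\otimes W_i\to M\otimes C_{i-1}.$$
By right exactness, $M\otimes W_i$ is $M\otimes C_i$ modulo the boundaries of $M\otimes C$. The kernel of the last map is therefore $H_i(M\otimes C)$. Thus $M\otimes H_i\cong\operatorname{Tor}^S_i(M,N)$, which by (1) is the assertion. ∎

## 3. Cohomology

The resolution of $R$ used for (1) also gives
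$$
H^q:=\operatorname{Ext}_S^q(R,N)\cong
\begin{cases}
N & q=0,\\
\operatorname{ann}_N(y) & q>0\text{ odd},\\
N/yN & q>0\text{ even}.
\end{cases}
$$
The following is [BCJ, Theorem 2.4] with the hypothesis on $\operatorname{Ext}_R(M,N/yN)$ deleted.

**Theorem 2.** *Let $n\ge2$, and suppose that*
$$\operatorname{Ext}_R^p(M,N)=0=\operatorname{Ext}_R^p(M,\operatorname{ann}_N(y))\qquad\text{for }1\le p\le n.$$
*Then $\operatorname{Ext}^i_S(M,N)\cong\operatorname{Hom}(M,H^i)$ for $0\le i<n$. In particular, if $yN=0$, all these modules are isomorphic to $\operatorname{Hom}(M,N)$.*

*Proof.* We reverse the arrows in Section 2. Now call $X$ *$m$-acyclic* if $\operatorname{Ext}^p_R(M,X)=0$ for $1\le p\le m$. Rule (a) is unchanged, and the other two become:

- **(b′)** If $X'$ and $X$ are $m$-acyclic, then $X''$ is $(m-1)$-acyclic.
- **(c′)** If $X'$ is $1$-acyclic, the sequence stays exact under $\operatorname{Hom}(M,-)$.

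By (b′), $yN\cong N/\operatorname{ann}_N(y)$ is $(n-1)$-acyclic and $N/yN$ is $(n-2)$-acyclic. So each $H^q$ is $(n-q)$-acyclic.

Let $I$ be an injective resolution of $N$ over $S$, and put $J=\operatorname{Hom}_S(R,I)$. On $R$-modules we have $\operatorname{Hom}_R(-,J)\cong\operatorname{Hom}_S(-,I)$. Hence $J$ is a complex of injective $R$-modules, and
$$H^q(J)=H^q,\qquad H^q(\operatorname{Hom}(M,J))=\operatorname{Ext}^q_S(M,N).$$
For $q\ge1$, the cocycles $Z^q$ and coboundaries $B^q$ of $J$ fit into exact sequences
$$0\to Z^{q-1}\to J^{q-1}\to B^q\to0,\qquad 0\to B^q\to Z^q\to H^q\to0.$$
Starting from $Z^0=H^0$, rules (b′) and (a) show by induction that $B^q$ and $Z^q$ are $(n-q)$-acyclic.

The case $i=0$ is trivial. For $0<i<n$, rule (c′) applies to both sequences with $q=i$, so
$$\operatorname{Hom}(M,J^{i-1})\to\operatorname{Hom}(M,Z^i)\to\operatorname{Hom}(M,H^i)\to0$$
is exact. By left exactness, the middle term is the module of $i$-cocycles of $\operatorname{Hom}(M,J)$. The cokernel of the first map is therefore $\operatorname{Ext}^i_S(M,N)$. ∎

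## 4. Betti numbers

Sequences (3) and (4) exist without any vanishing hypothesis. Counting lengths in their long exact sequences gives both inequalities of [BCJ, Theorem 3.2] from one telescoping sum.

**Theorem 3.** *Suppose that $S$ is Noetherian local, $M$ and $N$ are finitely generated, $yN=0$, and $M\otimes N$ has finite length. Put $b_p=\ell(\operatorname{Tor}^R_p(M,N))$, where $\ell$ denotes length. Then for all $n\ge0$,*
$$b_n-\sum_{p=0}^{n-2}b_p\ \le\ \ell\big(\operatorname{Tor}^S_n(M,N)\big)\ \le\ \sum_{p=0}^{n}b_p .$$

*Proof.* Each $b_p$ is finite, because $\operatorname{Tor}^R_p(M,N)$ is finitely generated and its support lies in that of $M\otimes N$. Since $yN=0$, we have $H_q\cong N$ for all $q\ge0$. In the notation of Section 2, put
$$D_{0,q}=\operatorname{Tor}^S_q(M,N),\qquad D_{p,q}=\operatorname{Tor}^R_p(M,W_q)\quad\text{for }p\ge1.$$
Then $D_{p,0}\cong\operatorname{Tor}^R_p(M,N)$ for all $p\ge0$. We claim that for $p\ge0$ and $q\ge1$ there is an exact sequence
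$$\operatorname{Tor}^R_p(M,N)\to D_{p,q}\to D_{p+1,q-1}\to\operatorname{Tor}^R_{p-1}(M,N),\tag{5}$$
where $\operatorname{Tor}_{-1}=0$.

For $p\ge1$, sequence (3) gives $\operatorname{Tor}^R_p(M,B_{q-1})\cong D_{p+1,q-1}$, so (5) is part of the long exact sequence of (4).

For $p=0$, sequence (4) gives the exact sequence
$$M\otimes N\to M\otimes W_q\to M\otimes B_{q-1}\to0.$$
By (3), $D_{1,q-1}$ is the kernel of $M\otimes B_{q-1}\to M\otimes C_{q-1}$. Its preimage in $M\otimes W_q$ is the kernel of $M\otimes W_q\to M\otimes C_{q-1}$, which is $H_q(M\otimes C)=D_{0,q}$. Restricting to these submodules gives (5).

By (5) and induction on $q$, every $D_{p,q}$ has finite length. Moreover, with $b_{-1}=0$,
$$-b_{p-1}\ \le\ \ell(D_{p,q})-\ell(D_{p+1,q-1})\ \le\ b_p.$$
Sum these inequalities over $(p,q)=(0,n),(1,n-1),\dots,(n-1,1)$. The middle terms add up to $\ell(\operatorname{Tor}^S_n(M,N))-b_n$, and the theorem follows. ∎

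Taking $N$ to be the residue field gives the inequalities for ordinary Betti numbers:
$$\beta^R_n(M)-\sum_{p=0}^{n-2}\beta^R_p(M)\ \le\ \beta^S_n(M)\ \le\ \sum_{p=0}^n\beta^R_p(M).$$
Recall that the complexity $\operatorname{cx}_R(M)$ is the infimum of the integers $c\ge0$ with $\beta^R_n(M)=O(n^{c-1})$. For such a $c$, the sum on the right is $O(n^c)$; when $c=0$, this is because the integers $\beta_n^R(M)$ are eventually zero. Hence $\operatorname{cx}_S(M)\le\operatorname{cx}_R(M)+1$.

The sequences (5) also explain the relation to the original proof. They are pieces of an exact couple, from which one could go on to build a spectral sequence. None of the three theorems needs that construction.

## 5. Both hypotheses of Theorem 1 are needed

Let $k$ be a field.

**The hypothesis on $N/yN$.** Take $S=k[[x,y]]/(xy)$, so that $R=k[[y]]$, and let $M=k$ and $N=R$. Then $N$ is free over $R$ and $\operatorname{ann}_N(y)=0$. So the hypothesis on $N$ holds for every $n$, and so does (2). However,
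$$\operatorname{Tor}^S_2(M,N)\cong k\ne0=M\otimes\operatorname{ann}_N(y).$$

**The hypothesis on $N$.** Take $S=k[[x,y,z]]/(xy)$, so that $R=k[[y,z]]$. Let $M=R/(z)$ and let $N=M_y=k((y))$. Since $y$ acts bijectively on $N$, we have $N/yN=0=\operatorname{ann}_N(y)$. So the hypothesis on $N/yN$ holds for every $n$, and so does (2). However, $S_y=R_y$, and therefore
$$\operatorname{Tor}^S_1(M,N)\cong\operatorname{Tor}^{R_y}_1(R_y/(z),N)\cong N\ne0=M\otimes N/yN.$$
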